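\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Infinite orbits for automata with infinitely many states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite semigroup generated by a finite state Mealy automaton has an infinite orbit on right-infinite words. We remove the finite state hypothesis for finitely generated semigroups that are linear or embed in a group with bounded torsion. We then show that finite generation alone does not suffice, by constructing an infinite finitely generated self-similar group on three letters whose orbits are all finite. The size of the alphabet is optimal.
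\end{abstract}

\maketitle

\section{Introduction}

Each state of a Mealy automaton over a finite alphabet $A$ transforms right-infinite words letter by letter, so the states generate a semigroup acting on the Cantor set $A^\omega$. When the set of states is allowed to be infinite, the semigroups obtained in this way are exactly the \emph{self-similar} ones. Many of them are finitely generated without being finite state. This happens already for free abelian groups \cite{Nekrashevych05}, and the class is large enough to contain groups with undecidable word problem \cite{BartholdiMitrofanov20}.

Francoeur \cite{Francoeur18} proved that if the automaton is finite state, then its semigroup, or any finitely generated subsemigroup of it, is infinite only if it has an infinite orbit on $A^\omega$. D'Angeli, Francoeur, Rodaro and W\"achter \cite{DFRW20} extended this to partial finite state automata and to subsets given by suffix-closed languages, and studied the words with infinite orbit in \cite{DFRW22}. Both \cite{Francoeur18} and \cite{DFRW20} point out that the statement can fail when there are infinitely many states.

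In this note, we show that the finiteness of the set of states can be replaced by a much weaker condition, which we call \emph{tameness}. It holds for every finite state automaton, and it also follows from properties of the abstract semigroup, however that semigroup acts. This gives the following result (Theorem \ref{thm:Main}).

\begin{thm*}
Let $S$ be the semigroup generated by a Mealy automaton $\mathcal{A}=(Q,A,\tau)$, where $Q$ may be infinite. Assume that one of the following holds:
\begin{enumerate}
\item $Q$ is finite;
\item $S$ embeds in a group whose elements of finite order have bounded order;
\item $S$ embeds in a matrix semigroup over a finitely generated field.
\end{enumerate}
Then every infinite finitely generated subsemigroup of $S$ has an infinite orbit on $A^\omega$.
\end{thm*}

The first case is the theorem of \cite{Francoeur18}. The other two cover, for instance, all virtually torsion-free self-similar groups and all finitely generated self-similar semigroups that are linear over some field.

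One would like to drop these hypotheses and to assume only that $S$ is finitely generated. The counterexamples of \cite{Francoeur18} do not rule this out: they are self-similar groups that are not finitely generated, and a cyclic group that is not self-similar. We know of no earlier example with both properties. Our second result settles the question for every alphabet (Theorem \ref{thm:Counterexample} and Proposition \ref{prop:Binary}).

\begin{thm*}
If $|A|\geq 3$, there is an infinite finitely generated self-similar group whose orbits on $A^\omega$ are all finite. If $|A|=2$, there is a semigroup with these properties, but no group.
\end{thm*}

The last assertion, on groups over two letters, is known \cite{BGKMNSS08}. We also show that the conclusion does hold for \emph{every} finitely generated self-similar semigroup if words are extended to the left instead of to the right (Proposition \ref{prop:Left}).

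Section \ref{sec:Preliminaries} fixes the notation. The first theorem is proved in Section \ref{sec:Proof}, and the group of the second is constructed in Section \ref{sec:Counterexample}. Section \ref{sec:Remarks} deals with the binary alphabet and with variants of the first theorem.

\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Alphabets and words}

Throughout, $A$ is a finite set with at least two elements, and $A^*$ and $A^\omega$ are the sets of finite and of right-infinite words over $A$. The empty word is $\epsilon$, and $u\leq v$ means that $u$ is a prefix of $v$. Positions in a word are numbered from $0$, and $0\in\NN$.

Let $\End(A^*)$ be the monoid of maps $A^*\to A^*$ that preserve lengths and prefixes, and let $\Aut(A^*)$ be its group of units. Both act on $A^\omega$. The \emph{section} of $s\in\End(A^*)$ at $u\in A^*$ is the element $s@u\in\End(A^*)$ defined by
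\[s\cdot(uv)=(s\cdot u)\,((s@u)\cdot v).\]
Sections of products are given by $(st)@u=(s@(t\cdot u))(t@u)$.

\subsection{Mealy automata and their semigroups}

A \emph{Mealy automaton} $\mathcal{A}=(Q,A,\tau)$ consists of a set of states $Q$, not necessarily finite, and a map $\tau\colon Q\times A\to A\times Q$. There is a unique way to let the states act as elements of $\End(A^*)$ so that $\tau(q,a)=(q\cdot a,q@a)$. We identify each state with its action, and we write $S$ for the semigroup generated by $Q$ and $S^1$ for $S\cup\{1\}$.

A subsemigroup of $\End(A^*)$ is \emph{self-similar} if it contains the sections of its elements. It is enough to check this for the sections of generators at letters, and the same is true for groups. Thus $S$ is self-similar. Conversely, a self-similar semigroup is generated by the automaton that has all its elements as states.

\subsection{Path sets}

A \emph{$Q$-graph} is a finite directed graph $\GG$, possibly with loops and multiple edges, together with a root from which every vertex can be reached and a label $\lambda(e)\in Q$ on each edge $e$. Its \emph{size} is its number of edges. For a path $\gamma=e_1\cdots e_k$ we put $\lambda(\gamma)=\lambda(e_k)\cdots\lambda(e_1)$, the empty path giving $1$. A path is \emph{rooted} if it starts at the root. The \emph{path set} of $\GG$ is
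\[R(\GG)=\{\lambda(\gamma)\mid \gamma \text{ a rooted path}\}\subseteq S^1.\]

\section{Proof of the first theorem}\label{sec:Proof}

\begin{defn}
For $n\in\NN$, let $\kappa(n)$ be the supremum of $|R(\GG)|$ over all $Q$-graphs $\GG$ of size at most $n$ whose path set is finite. The automaton $\mathcal{A}$ is \emph{tame} if $\kappa(n)<\infty$ for every $n$.
\end{defn}

We first show that infinite path sets of tame automata have infinite orbits. The outline of this argument is that of \cite{Francoeur18}, with tameness taking the place of a count of homomorphisms.

Fix a $Q$-graph $\GG$ of size $n$ with root $o$, and write $R=R(\GG)$. For a finite or infinite word $\zeta$, define a graph $\GG_\zeta$ as follows. Its vertices are the pairs $(x,\lambda(\gamma)\cdot\zeta)$, where $\gamma$ is a rooted path ending at $x$, and its root is $(o,\zeta)$. For each vertex $(x,\eta)$ and each edge $e$ of $\GG$ from $x$ to $x'$, it has an edge from $(x,\eta)$ to $(x',\lambda(e)\cdot\eta)$, said to lie \emph{over} $e$. Every rooted path of $\GG$ lifts to a unique rooted path of $\GG_\zeta$, and $\GG_\zeta$ has at most $n|R\cdot\zeta|$ edges.

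For $v\in A^*$, let $R_v$ be the set of restrictions of the elements of $R$ to $vA^\omega$. The restriction of $r$ is equivalent to the data $(r\cdot v,r@v)$.

\begin{lemma}\label{lemma:FiniteImpliesBounded}
If $R_v$ is finite and $|R\cdot v|\leq b$, then $|R_v|\leq b\,\kappa(nb)$.
\end{lemma}
\begin{proof}
Label the edge of $\GG_v$ that leaves $(x,u)$ and lies over $e$ by $\lambda(e)@u\in Q$. This gives a $Q$-graph of size at most $nb$. By the formula for sections of products, its path set is $\{r@v\mid r\in R\}$. This set is finite, so it has at most $\kappa(nb)$ elements.
\end{proof}

\begin{lemma}\label{lemma:BoundedImpliesFinite}
If $|R\cdot\xi|$ is bounded for $\xi\in vA^\omega$, then $R_v$ is finite.
\end{lemma}
\begin{proof}
The graphs $\GG_\xi$ with $\xi\in vA^\omega$ have bounded size. As rooted graphs lying over $\GG$, they therefore fall into finitely many isomorphism classes, represented say by $\GG_{\xi_1},\dots,\GG_{\xi_k}$. Suppose that the lifts of two rooted paths $\gamma$ and $\gamma'$ have the same endpoint in each $\GG_{\xi_i}$. They then have the same endpoint in every $\GG_\xi$, so $\lambda(\gamma)$ and $\lambda(\gamma')$ agree on $vA^\omega$. There are finitely many possible $k$-tuples of endpoints, so $R_v$ is finite.
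\end{proof}

\begin{thm}\label{thm:Tame}
If $\mathcal{A}$ is tame and $R$ is infinite, then $R\cdot\xi$ is infinite for some $\xi\in A^\omega$.
\end{thm}
\begin{proof}
Let $I$ be the set of $v\in A^*$ for which $R_v$ is infinite, so that $\epsilon\in I$. Note that $|R\cdot v|$ does not decrease when $v$ is extended, and that $|R\cdot\xi|$ is the supremum of $|R\cdot v|$ over the prefixes $v$ of $\xi$.

We claim that every $w\in I$ has an extension $v\in I$ with $|R\cdot v|>|R\cdot w|$. Suppose that $w$ has none, put $b=|R\cdot w|$, and let $\xi\in wA^\omega$. If all the prefixes of $\xi$ that extend $w$ are in $I$, then $|R\cdot\xi|=b$. Otherwise, $\xi$ has a prefix $va$ with $a\in A$, $w\leq v$, $v\in I$ and $va\notin I$. Then $|R\cdot va|\leq b|A|$, and Lemma \ref{lemma:FiniteImpliesBounded} gives
\[|R\cdot\xi|\leq|R_{va}|\leq b|A|\,\kappa(nb|A|).\]
These bounds do not depend on $\xi$, so $R_w$ is finite by Lemma \ref{lemma:BoundedImpliesFinite}. This contradicts $w\in I$.

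Applying the claim repeatedly, we get words $v_0\leq v_1\leq\cdots$ for which $|R\cdot v_i|$ increases strictly. The word $\xi$ that extends all of them has the required property.
\end{proof}

We now establish tameness in the cases listed in the introduction. We use two published results. The first is the solution of the restricted Burnside problem \cite{Zelmanov90,Zelmanov91}, together with the reduction of \cite{HallHigman56}: \emph{the order of a finite group with $n$ generators and exponent dividing $m$ is bounded in terms of $n$ and $m$.} The second is due to McNaughton and Zalcstein \cite{McNaughtonZalcstein75}: \emph{a finitely generated semigroup of matrices over a field is finite if each of its elements generates a finite semigroup.}

\begin{prop}\label{prop:Torsion}
If $S$ embeds in a group $G$ whose elements of finite order have bounded order, then $\mathcal{A}$ is tame.
\end{prop}
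\begin{proof}
Let $\GG$ be a $Q$-graph of size at most $n$ with finite path set $R$. We compute all products in $G$. This changes $|R|$ by at most one, on account of the empty path.

For a vertex $x$, let $L_x$ be the set of products along closed paths at $x$. If $\gamma$ is a rooted path ending at $x$, then $L_x\lambda(\gamma)\subseteq R$. Hence $L_x$ is a finite submonoid of $G$, and so a subgroup.

For each vertex $y$ in the strongly connected component of $x$, choose a path $\gamma_y$ from $x$ to $y$, with $\gamma_x$ empty. For an edge $e$ from $y$ to $y'$ in this component, put $g_e=\lambda(\gamma_{y'})^{-1}\lambda(e)\lambda(\gamma_y)$. If $\delta$ is a path from $y'$ to $x$, then $g_e=\lambda(\gamma_{y'}\delta)^{-1}\lambda(\gamma_ye\delta)\in L_x$. Moreover, the product along a closed path $e_1\cdots e_k$ at $x$ equals $g_{e_k}\cdots g_{e_1}$. So $L_x$ is generated by at most $n$ elements. Its exponent divides a number that depends only on $G$. Therefore $|L_x|\leq B$, where $B$ depends only on $n$ and $G$.

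Cut a rooted path at its last visit to the root, then at its last visit to the vertex that comes next, and so on. This expresses it as a rooted path without repeated vertices, with one closed path inserted at each vertex. There are at most $(n+1)!$ rooted paths without repeated vertices, so $|R|\leq(n+1)!\,B^{n+1}$.
\end{proof}

Over the rationals, the next lemma is due to Mandel and Simon \cite{MandelSimon77}.

\begin{lemma}\label{lemma:Matrices}
Let $\KK$ be a finitely generated field and $n,D\in\NN$. The finite submonoids of $M_D(\KK)$ generated by at most $n$ elements have bounded order.
\end{lemma}
\begin{proof}
A root of unity of degree at most $D$ over $\KK$ has bounded degree over the prime field, so there are finitely many of them. By the Jordan normal form, there is thus $m\geq1$ such that $Z^{D+m}=Z^D$ for every $Z\in M_D(\KK)$ that generates a finite semigroup.

Suppose that some sequence of $n$-tuples of matrices generates finite monoids whose orders tend to infinity. With respect to a non-principal ultrafilter, it defines an $n$-tuple of matrices over an ultrapower of $\KK$. The monoid $M$ generated by this tuple satisfies the identity $Z^{D+m}=Z^D$, so it is finite by \cite{McNaughtonZalcstein75}. Hence $M$ is defined by finitely many relations, and these hold for infinitely many tuples of the sequence. Those tuples generate quotients of $M$, a contradiction.
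\end{proof}

\begin{prop}\label{prop:Linear}
If $S$ embeds in $M_D(\KK)$ for a finitely generated field $\KK$, then $\mathcal{A}$ is tame.
\end{prop}
\begin{proof}
Let $\GG$ be a $Q$-graph of size at most $n$ with finite path set $R$. Let $V$ be the direct sum of one copy of $M_D(\KK)$ for each vertex. For an edge $e$ from $x$ to $x'$, let $f_e\in\End_\KK(V)$ map the summand of $x$ to that of $x'$ by left multiplication by $\lambda(e)$, and vanish on the other summands.

Consider the orbit $O$ of the identity matrix in the summand of the root, under the monoid generated by the $f_e$. Apart from $0$, it consists of the matrices $\lambda(\gamma)$ for rooted paths $\gamma$, each placed at the endpoint of $\gamma$. So $O$ is finite and $|R|\leq|O|+1$. The $f_e$ induce a finite monoid on the span of $O$, which has dimension at most $(n+1)D^2$. Lemma \ref{lemma:Matrices} now bounds $|O|$ in terms of $n$, $D$ and $\KK$.
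\end{proof}

\begin{thm}\label{thm:Main}
Let $\mathcal{A}$ be tame. This is the case if $Q$ is finite, if $S$ embeds in a group whose elements of finite order have bounded order, or if $S$ embeds in a matrix semigroup over a finitely generated field. Then a finitely generated subsemigroup $T\leq S$ is infinite if and only if $T\cdot\xi$ is infinite for some $\xi\in A^\omega$.
\end{thm}
\begin{proof}
If $Q$ is finite, there are finitely many $Q$-graphs of each size, so $\mathcal{A}$ is tame. The other two cases are Propositions \ref{prop:Torsion} and \ref{prop:Linear}.

A finite semigroup has only finite orbits, so assume that $T$ is infinite. Write each of its generators as a product of states, and let $\GG$ consist of one cycle through the root for each of these products. Then $T\subseteq R(\GG)\subseteq CT^1$, where $C$ is the finite set of products along the initial segments of the cycles. By Theorem \ref{thm:Tame}, $R(\GG)\cdot\xi$ is infinite for some $\xi$. Since $C$ is finite, $T\cdot\xi$ is infinite as well.
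\end{proof}

\section{A finitely generated group with finite orbits}\label{sec:Counterexample}

We first construct actions of a free group $F$ on the binary tree in which each generator flips letters at a prescribed set of positions. The sections of the generators can be recovered, one position at a time, as values of fixed words in $F$. We then use a third letter to let the input word list the positions that are to be kept. Every list is finite, which makes the orbits finite, but the lists can be arbitrarily long, which makes the group infinite.

Two ideas come from earlier work. Isolating one factor of an infinite product by a commutator is a standard way to obtain finitely generated groups acting on rooted trees \cite{Neumann86,Segal01}. Running a computation on the words that represent sections is the method of \cite{BartholdiMitrofanov20}.

\subsection{A family of actions on the binary tree}

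Let $X=\{0,1\}$, and let $[u]$ be the set of words that begin with $u\in X^*$. For $n\geq|u|$, let $\sigma(u,n)\in\Aut(X^*)$ be the involution that flips the letter in position $n$ of the words in $[u]$ and changes nothing else. The following rules are immediate.
\begin{enumerate}[label=\rm(\alph*),ref=(\alph*)]
\item\label{rule:Commute} $\sigma(u,m)$ and $\sigma(v,n)$ commute if $|u|,|v|\leq\min(m,n)$.
\item\label{rule:Conjugate} If $h=\sigma(u,k)$ and $k<|v|$, then $h\,\sigma(v,n)\,h=\sigma(h\cdot v,n)$.
\item\label{rule:Merge} $\sigma(u0,n)\,\sigma(u1,n)=\sigma(u,n)$ if $|u|<n$.
\end{enumerate}
Given $n\in\NN$, we write $p=\fl{n/2}$ and $a=\fl{n/8}$. Put
\[y_n=\sigma(0^p,n)\quad(n\geq0),\qquad t_n=\sigma(0^a10^{p-a},n)\quad(n\geq32).\]
Let $W$ be the group generated by the $\sigma(u,n)$ with $n<32$. It is finite and self-similar. Let $F$ be the free group on the symbols $\underline{w}$, for $w\in W$, and $b_0,\dots,b_7$. Indices of $b$ are read modulo $8$, and $[x,y]=x^{-1}y^{-1}xy$.

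For a set $\Omega\subseteq\{32,33,\dots\}$, define $\pi_\Omega\colon F\to\Aut(X^*)$ by
\[\pi_\Omega(\underline{w})=w,\qquad \pi_\Omega(b_r)=\prod_{n\in\Omega,\ n\equiv r\bmod 8}t_n.\]
The product makes sense because its factors are supported in pairwise disjoint sets $[0^a1]$. Define $Y_n\in F$ by $Y_n=\underline{y_n}$ for $n<32$ and
\begin{equation}\label{eq:Y}
Y_n=[Y_p,\,Y_ab_nY_a]\qquad(n\geq32).
\end{equation}
Call $n$ \emph{$\Omega$-live} if each of the numbers $\fl{n/2^i}$, $i\in\NN$, is either in $\Omega$ or less than $32$.

\begin{lemma}\label{lemma:Y}
We have $\pi_\Omega(Y_n)=y_n$ if $n$ is $\Omega$-live, and $\pi_\Omega(Y_n)=1$ otherwise.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n<32$ being clear. Let $n\geq32$. If $p$ is not live, then neither is $n$, and $\pi_\Omega(Y_n)=1$ because $\pi_\Omega(Y_p)=1$.

Suppose that $p$ is live, so that $a=\fl{p/4}$ is live too. Put $g=y_a\pi_\Omega(b_n)y_a$, and let $\varepsilon=1$ if $n\in\Omega$ and $\varepsilon=0$ otherwise. Since $y_a$ exchanges $[0^{a+1}]$ and $[0^a1]$, the element $g$ preserves $[0^{a+1}]$. By \ref{rule:Conjugate}, it acts there as $(y_at_ny_a)^\varepsilon=\sigma(0^{p+1},n)^\varepsilon$. As $\fl{p/2}\geq a+1$, the element $y_p$ is supported in $[0^{a+1}]$. Rules \ref{rule:Conjugate} and \ref{rule:Merge} thus give
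\begin{equation}\label{eq:Commutator}
[y_p,g]=\bigl(\sigma(0^p1,n)\,\sigma(0^{p+1},n)\bigr)^\varepsilon=y_n^\varepsilon.\qedhere
\end{equation}
\end{proof}

Next, we define words $Z_N\in F$ for the sections $t_N@00$. For $N\in\{32,33\}$, this section lies in $W$, and we put $Z_N=\underline{t_N@00}$. For $N=n+2\geq34$, let $c=\fl{N/8}-2$, which is $a-1$ or $a-2$, and put
\begin{equation}\label{eq:Z}
Z_N=Y_c\,\bigl[[Y_p,Y_c],\,Y_ab_nY_a\bigr]\,Y_c.
\end{equation}
Call $N$ \emph{$\Omega$-ready} if $N\leq33$, or if $n$ and $c$ are both $\Omega$-live. This depends only on the elements of $\Omega$ that are less than $N$.

\begin{lemma}\label{lemma:Z}
We have $\pi_\Omega(Z_N)=t_N@00$ if $N$ is $\Omega$-ready, and $\pi_\Omega(Z_N)=1$ otherwise.
\end{lemma}
\begin{proof}
We may assume that $N\geq34$. If $p$ or $c$ is not live, then $N$ is not ready, and $\pi_\Omega(Z_N)=\pi_\Omega(Y_c)^2=1$ by Lemma \ref{lemma:Y}.

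Suppose that both are live, and let $g$ and $\varepsilon$ be as in the previous proof. We have $[y_p,y_c]=y_py'$, where
\[y'=y_cy_py_c=\sigma(0^c10^{\fl{p/2}-c-1},p).\]
We claim that $y'$ commutes with $g$. It is supported in $[0^c1]$, a set preserved by $\pi_\Omega(b_n)$ and, since $c<a$, by $y_a$. On this set, $\pi_\Omega(b_n)$ acts either trivially or as $t_m$, where $m=n-8(a-c)$. In the latter case, write $t_m=\sigma(v,m)$. From $n\geq32$ and $n-16\leq m\leq n-8$, we get $m\geq p$ and $a<|v|\leq p$. Hence $g$ acts on $[0^c1]$ as $\sigma(y_a\cdot v,m)$, which commutes with $y'$ by \ref{rule:Commute}. This proves the claim.

By \eqref{eq:Commutator}, and because $y'$ and $y_n$ have disjoint supports, it follows that
\[[y_py',g]=y'[y_p,g]y'=y_n^\varepsilon.\]
So $\pi_\Omega(Z_N)=(y_cy_ny_c)^\varepsilon$. Finally, $y_cy_ny_c=\sigma(0^c10^{p-c-1},n)=t_N@00$, and $N$ is ready exactly when $\varepsilon=1$.
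\end{proof}

\subsection{Lists}

A \emph{list} is a finite sequence $\Delta=(32,33,N_1,\dots,N_k)$ with $k\geq0$ and all $N_i\geq34$. Repetitions are allowed. Let $\theta_\Delta$ be the endomorphism of $F$ that fixes every $\underline{w}$ and sends $b_r$ to the product of the $Z_N$ over the entries $N\equiv r\bmod 8$ of $\Delta$, taken in order.

Let $F$ act on $X^2$, with $\underline{w}$ acting as $w$ and $b_r$ acting trivially. For $f\in F$ and $x\in X^2$, define $f|_x\in F$ by the rule $(ff')|_x=f|_{f'\cdot x}\,f'|_x$ and the values
\[\underline{w}|_x=\underline{w@x},\qquad b_r|_{00}=b_r,\qquad b_r|_x=1\quad(x\neq00).\]
For a sequence of lists $(\Delta_j)_{j\in\NN}$, there is a unique sequence of homomorphisms $\rho_j\colon F\to\Aut(X^*)$ such that
\begin{equation}\label{eq:Rho}
\rho_j(f)\cdot(xu)=(f\cdot x)\,\bigl(\rho_{j+1}(\theta_{\Delta_j}(f|_x))\cdot u\bigr)\qquad(x\in X^2,\ u\in X^*).
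\end{equation}
Indeed, this formula defines all the actions simultaneously, by induction on the length of the word.

\begin{lemma}\label{lemma:Lists}
No element of $\rho_0(F)$ changes a letter beyond position $\max\Delta_0$. If $\Delta_j=(32,33,\dots,N)$ for all $j$, then $|\rho_0(F)|>N$.
\end{lemma}
\begin{proof}
Define sets $\Omega_j$ by declaring that $M\in\Omega_j$ if $M$ occurs an odd number of times in $\Delta_j$ and is $\Omega_{j+1}$-ready. This is a valid definition by induction on $M$, for all $j$ at once.

The element $\pi_{\Omega_j}(b_r)$ fixes $X^2$ and has trivial sections at $01$, $10$ and $11$. The elements $t_M@00$ with $M\equiv r\bmod8$ are commuting involutions, so Lemma \ref{lemma:Z} gives
\[\pi_{\Omega_j}(b_r)@00=\prod_{M\in\Omega_j,\ M\equiv r\bmod 8}t_M@00=\pi_{\Omega_{j+1}}(\theta_{\Delta_j}(b_r)).\]
Thus the maps $\pi_{\Omega_j}$ satisfy \eqref{eq:Rho} for $f=b_r$. They clearly satisfy it for $f=\underline{w}$, hence for all $f\in F$. By uniqueness, $\rho_j=\pi_{\Omega_j}$.

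The first assertion follows, since every element of $\Omega_0$ is an entry of $\Delta_0$. In the situation of the second, induction on $M$ shows that $\Omega_j=\{32,\dots,N\}$ for all $j$. By Lemma \ref{lemma:Y}, $\rho_0(F)$ then contains the distinct elements $y_0,\dots,y_N$.
\end{proof}

We now produce all the maps $\theta_\Delta$, and no others, from a finite amount of data. In a directed graph with a distinguished vertex $o$, a \emph{return path} is a non-empty path from $o$ to $o$ that does not visit $o$ in between.

\begin{lemma}\label{lemma:Graph}
There are a finite directed graph $\mathcal{D}$ with a distinguished vertex $o$, a finitely generated free group $K_s$ for each vertex $s$, with $K_o=F$, and a homomorphism $\phi_e\colon K_s\to K_{s'}$ for each edge $e$ from $s$ to $s'$, such that the compositions $\phi_{e_k}\circ\dots\circ\phi_{e_1}$ along the return paths $e_1\cdots e_k$ are exactly the maps $\theta_\Delta$.
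\end{lemma}
\begin{proof}
Let $K$ be the free product of $F$ with the free group on the symbols $h_r$, for $r\in\mathbb{Z}/8\mathbb{Z}$, and $z_{ij}$, for $0\leq i\leq3$ and $0\leq j\leq2$. For a list $\Delta$ and $n\geq32$, let $V_{\Delta,n}\colon K\to F$ be the identity on $F$, with
\[V_{\Delta,n}(h_r)=\theta_\Delta(b_r),\qquad V_{\Delta,n}(z_{ij})=Y_{\fl{n/2^i}-j}.\]
For each residue $r$, we define finitely many endomorphisms $\phi$ of $K$, called \emph{instructions at $r$}. Each fixes the basis elements that are not mentioned, and we describe $V_{\Delta,n}\circ\phi$ for $n\equiv r\bmod8$.
\begin{enumerate}
\item\label{item:Load} For $32\leq m<64$, send $z_{ij}$ to $Y_{\fl{m/2^i}-j}\in F$. Then $V_{\Delta,n}\circ\phi=V_{\Delta,m}$.
\item\label{item:Double} For $d\in\{0,1\}$, send $z_{ij}$ to $z_{i-1,j}$ when $i\geq1$. To define the image of $z_{0j}$, put $m=2n+d-j$ and note that
\[\fl{m/2}=n-j',\qquad \fl{m/8}=\fl{n/4}-j'',\]
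where $j',j''\in\{0,1\}$ depend only on $r$, $d$ and $j$. Send $z_{0j}$ to $[z_{0j'},\,z_{2j''}b_{2r+d-j}z_{2j''}]$. By \eqref{eq:Y}, $V_{\Delta,n}\circ\phi=V_{\Delta,2n+d}$.
\item\label{item:Append} Let $z=z_{31}$ if $r\in\{6,7\}$, and $z=z_{32}$ otherwise. Send $h_{r+2}$ to $h_{r+2}\,z\,[[z_{10},z],z_{30}b_rz_{30}]\,z$. By \eqref{eq:Z}, $V_{\Delta,n}\circ\phi=V_{\Delta',n}$, where $\Delta'$ is $\Delta$ followed by $n+2$.
\end{enumerate}
The vertices of $\mathcal{D}$ are $o$ and the eight residues, and each residue carries a copy of $K$. Each instruction at $r$ gives an edge ending at $r$. This edge starts at the residue of $m$, of $2r+d$ or of $r$, in cases \ref{item:Load}, \ref{item:Double} and \ref{item:Append} respectively. We add an edge from the residue $0$ to $o$ carrying $V_{(32,33),32}$. We also add an edge from $o$ to each residue, carrying the map $\iota\colon F\to K$ given by $\underline{w}\mapsto\underline{w}$ and $b_r\mapsto h_r$.

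Adding an edge $e$ at the beginning of a path replaces its composition $V$ by $V\circ\phi_e$. By induction, a path from $r$ to $o$ that meets $o$ only at its end has composition $V_{\Delta,n}$ for some list $\Delta$ and some $n\equiv r\bmod8$. Every list occurs in this way, because instructions \ref{item:Load} and \ref{item:Double} reach every $n\geq32$ without changing $\Delta$. Since $V_{\Delta,n}\circ\iota=\theta_\Delta$, the lemma follows.
\end{proof}

\subsection{The group}

Let $A$ be an alphabet that strictly contains $X$, and call the letters of $A\setminus X$ \emph{separators}. Number the edges of $\mathcal{D}$ by $2,3,\dots,\ell$, and regard the groups $K_s$ as pairwise disjoint.

For $s\neq o$, let $K_s$ act trivially on $X^*$, and put $k|_u=k$. Let $K_o=F$ act on $X^*$ by changing only the first two letters, according to its action on $X^2$. For $f\in F$ and $|u|\geq2$, put $f|_u=f|_x$, where $x$ is the prefix of $u$ of length $2$.

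For $k\in K_s$, we define $\hat{k}\in\End(A^*)$ recursively. For $u\in X^*$, a separator $\#$ and $v\in A^*$, put $\hat{k}\cdot u=k\cdot u$ and
\[\hat{k}\cdot(u\#v)=\begin{cases}
(k\cdot u)\,\#\,\bigl(\widehat{\phi_e(k|_u)}\cdot v\bigr)&\text{if $|u|$ is the number of an edge $e$ leaving $s$,}\\
(k\cdot u)\,\#\,v&\text{otherwise.}
\end{cases}\]
Induction on the length of words shows that $k\mapsto\hat{k}$ is a homomorphism from $K_s$ to $\Aut(A^*)$. Let $\Gamma$ be the group generated by the elements $\hat{k}@u$, where $k$ belongs to the basis of some $K_s$ and $u\in X^*$.

\begin{thm}\label{thm:Counterexample}
The group $\Gamma$ is finitely generated, self-similar and infinite, and all its orbits on $A^\omega$ are finite.
\end{thm}
\begin{proof}
We have $\hat{k}@u=1$ when $|u|>\ell$, so $\Gamma$ is finitely generated. The section of $\hat{k}@u$ at a letter $x\in X$ is $\hat{k}@(ux)$. Its section at a separator is trivial or lies in the image of some $K_{s'}$. So $\Gamma$ is self-similar.

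The \emph{pattern} of $\xi\in A^\omega$ is the word obtained by replacing each $1$ by $0$. The group $\Gamma$ preserves patterns. The separators cut a word into \emph{blocks} over $X$, whose lengths depend only on the pattern.

Suppose that the lengths of the blocks spell an infinite concatenation of return paths, with compositions $\theta_{\Delta_0},\theta_{\Delta_1},\dots$. For $f\in F$, the element $\hat{f}$ can then change only the first two letters of the blocks whose edge leaves $o$. Comparing the definition of $\hat{f}$ with \eqref{eq:Rho}, we see that it acts as $\rho_0(f)$ on the sequence formed by these letters. By Lemma \ref{lemma:Graph}, we may choose the pattern so that every $\Delta_j$ is $(32,33,\dots,N)$. Lemma \ref{lemma:Lists} then gives $|\Gamma|>N$. As $N$ is arbitrary, $\Gamma$ is infinite.

We claim that for each $k\in K_s$ and each pattern, there is a position beyond which $\hat{k}$ changes no letter in any word with this pattern. This is clear if there are finitely many separators, or if the lengths of the blocks do not spell a path starting at $s$. It is also clear if they spell an infinite path that visits $o$ finitely often. In the remaining case, the path is a concatenation of return paths from its first visit to $o$ onwards. The sections of $\hat{k}$ at that point are of the form $\hat{f}$ with $f\in F$. The claim then follows from the previous paragraph and the first assertion of Lemma \ref{lemma:Lists}.

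Now let $\xi\in A^\omega$. Apply the claim to $k$ and the pattern of $u\xi$, for each of the finitely many generators $\hat{k}@u$. We obtain $M$ such that no generator changes a letter beyond position $M$ in a word with the pattern of $\xi$. The words that have this pattern and agree with $\xi$ beyond position $M$ therefore form a finite $\Gamma$-invariant set, and this set contains $\xi$.
\end{proof}

\section{Remarks and examples}\label{sec:Remarks}

An infinite self-similar group over two letters acts transitively on the words of each length \cite{BGKMNSS08}, so all its orbits on $X^\omega$ are infinite. The alphabet in Theorem \ref{thm:Counterexample} is thus as small as possible. For semigroups, two letters are enough.

\begin{prop}\label{prop:Binary}
There is an infinite finitely generated self-similar subsemigroup of $\End(X^*)$ whose orbits on $X^\omega$ are all finite.
\end{prop}
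\begin{proof}
Let $\Gamma$ be the group of Theorem \ref{thm:Counterexample} over $A=\{0,1,2\}$. Encode the letters by
\[\chi(0)=1101000,\qquad\chi(1)=1101010,\qquad\chi(2)=1100000,\]
and call the elements of $\chi(A^\omega)$ \emph{coded words}. In a coded word, the factor $11$ starts exactly at the positions divisible by $7$. For $\xi\in X^\omega$, let $\pi(\xi)$ be the lexicographically least of the coded words that share the longest possible prefix with $\xi$. Thus $\pi$ copies its input until it finds an error, and it then completes the current codeword and continues with $\chi(2^\omega)$.

For $g\in\Gamma$, put $\tilde{g}=\chi\circ g\circ\chi^{-1}\circ\pi$. Since $g$ preserves patterns, and $\chi(0)$ and $\chi(1)$ differ in a single position, we have $\tilde{g}\in\End(X^*)$. The map $g\mapsto\tilde{g}$ is an injective homomorphism of semigroups, and $\tilde{g}@\chi(v)=\widetilde{g@v}$ for $v\in A^*$. The section of $\tilde{g}$ at a word that contains an error is a constant map, with value $u\chi(2^\omega)$ for some $u\in X^*$ with $|u|<7$.

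Let $S$ be generated by all such constant maps and by the elements $\tilde{g}@u$, where $|u|<7$ and $g$ runs through a finite set that generates $\Gamma$ as a semigroup. By the above, $S$ is finitely generated, self-similar and infinite.

For $0\leq j<7$ and $\eta\in A^\omega$, consider the finite set
\[O(j,\eta)=\{u\chi(\eta')\mid u\in X^j,\ \eta'\in\Gamma\cdot\eta\}.\]
Each generator sends each word into a set of this form. Now apply a generator to a word of $O(j,\eta)$. If the result is not in $O(j,\eta)$, then the generator is constant or finds an error among the first $15$ letters. Indeed, either the word fails to complete the current codeword correctly, or it lacks a factor $11$ where one is expected. The result then lies in a finite set $E$ that does not depend on $j$ or $\eta$. Hence $S\cdot\xi$ is contained in the union of any finite family of sets $O(j,\eta)$ that covers $E$ and the images of $\xi$ under the generators.
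\end{proof}

The next remark shows in what sense tameness is the right hypothesis in Theorem \ref{thm:Tame}.

\begin{rem}
Fix a letter $0\in A$, a finite rooted graph $\GG$ and a sequence $(\lambda_k)_{k\in\NN}$ of labellings of its edges by $Q$. For each edge $e$, define $\bar{e}\in\End(A^*)$ by
\[\bar{e}\cdot(0^kav)=0^ka\,(\lambda_k(e)\cdot v)\qquad(k\in\NN,\ a\in A\setminus\{0\},\ v\in A^*),\]
and let $\bar{R}$ be the path set of $\GG$ with labels $\bar{e}$. Then $\mathcal{A}$ is tame if and only if every infinite set $\bar{R}$ obtained in this way has an infinite orbit.

Indeed, if $\mathcal{A}$ is not tame, we can choose $\GG$ and the $\lambda_k$ so that their path sets are finite and of unbounded size. Then $\bar{R}$ is infinite and has only finite orbits. Conversely, let $\mathcal{A}$ be tame and let $\bar{R}$ have only finite orbits. By Theorem \ref{thm:Tame}, the path set of each $\lambda_k$ is finite, so these sets have bounded size. The orbits of $\bar{R}$ are then bounded, and $\bar{R}$ is finite by Lemma \ref{lemma:BoundedImpliesFinite}, which does not use tameness.
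\end{rem}

For the semigroup $S$ itself, a condition on the shape of the recursion can also be used.

\begin{rem}
Suppose that $S$ is generated by a finite set $P_1\cup\dots\cup P_m$. Suppose also that, for $q\in P_i$ and $a\in A$, the section $q@a$ is a product of elements of $P_1\cup\dots\cup P_i$ with at most one factor from $P_i$. If all the orbits of $S$ are finite, then $S$ is finite. To see this, let $S_i$ be the monoid generated by $P_1\cup\dots\cup P_i$, with $S_0$ trivial. If $S_{i-1}$ is finite, then $S_{i-1}\cup S_{i-1}P_iS_{i-1}$ is a finite set that is closed under sections and generates $S_i$. So $S_i$ is finite by Theorem \ref{thm:Main}.
\end{rem}

Finally, the failure in Theorem \ref{thm:Counterexample} comes only from the direction in which words are extended. The following argument is a variant of the use of the dual automaton in \cite{DFRW20}.

\begin{prop}\label{prop:Left}
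A finitely generated self-similar semigroup $S$ is infinite if and only if there are letters $a_1,a_2,\ldots\in A$ such that $|S\cdot(a_n\cdots a_1)|$ tends to infinity.
\end{prop}
\begin{proof}
Only one implication needs a proof, so let $S$ be infinite. For $v\in A^*$, define an equivalence relation on $S^1$ by $s\sim_vt$ if $s\cdot v=t\cdot v$. It has $|S^1\cdot v|$ classes and is determined by the action of the generators on the pointed set $S^1\cdot v$. So only finitely many of these relations have a given number of classes. Their intersection is equality, so there are infinitely many of them in all.

For $a\in A$, we have $s\sim_{av}t$ if and only if $s\cdot a=t\cdot a$ and $s@a\sim_vt@a$. Thus $\sim_{av}$ depends only on $a$ and $\sim_v$. The relations therefore form an infinite directed graph, with edges from $\sim_v$ to $\sim_{av}$, in which out-degrees are finite and every vertex can be reached from $\sim_\epsilon$. By K\H{o}nig's lemma, this graph contains an infinite path that starts at $\sim_\epsilon$ and repeats no vertex. The number of classes tends to infinity along this path, and its labels are the required letters.
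\end{proof}

\end{document}
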